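\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of the Constructive Characterisation of Circuits in the
Simple $(2,2)$-sparsity Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit in the simple $(2,2)$-sparsity matroid is a simple graph $G=(V,E)$
with $2|V|-1$ edges in which no non-empty $X\subsetneq V$ induces more than
$2|X|-2$ edges. Nixon proved that circuits are exactly the graphs generated
from three base graphs by Henneberg 2 moves and three join operations, and that
a sufficiently connected circuit has two vertices at which a Henneberg 2 move
can be undone. We give a short, self-contained proof of both results. The two
vertices are found together, outside a maximal tight set that misses a vertex
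of degree at least four. The proof stays within simple graphs, needs no
enumeration of small cases, and treats the three joins by a single lemma.
\end{abstract}

\section{Introduction}

Let $0\le l<2k$. A multigraph is \emph{$(k,l)$-sparse} if $|E'|\le k|V'|-l$ for
each subgraph $(V',E')$ with at least one edge. The sparse edge sets are the
independent sets of a matroid $M(k,l)$ \cite{LS}, whose restriction to simple
graphs is written $M^*(k,l)$. A recursive construction of the circuits of
$M(k,k)$ follows from work of Frank and Szeg\H{o} \cite{FS}, but its
intermediate steps need not be simple graphs.

A \emph{node} is a vertex of degree three. A \emph{Henneberg $2$ move} deletes
an edge $xy$ and adds a new vertex adjacent to $x$, $y$ and one further vertex.
Berg and Jord\'an \cite{BJ} generated the circuits of $M^*(2,3)$ from $K_4$ by
these moves and $2$-sums. Nixon \cite{Nix} found the analogue for $M^*(2,2)$,
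which was later used to characterise global rigidity on the cylinder \cite{JN}.
The purpose of this paper is to give a simpler proof of Nixon's theorem.

By a \emph{circuit} we always mean a simple graph $G=(V,E)$ with $|E|=2|V|-1$
in which each non-empty $X\subsetneq V$ induces at most $2|X|-2$ edges. There
are three \emph{base graphs}. The first is $K_5\setminus e$. The second,
$K_4\sqcup K_4$, consists of two copies of $K_4$ with exactly two common
vertices. The third, $K_4\veebar K_4$, consists of two copies of $K_4$ with
exactly one common vertex, together with one more edge.

A node $v$ of a circuit $G$ is \emph{admissible} if it has non-adjacent
neighbours $x,y$ such that $G-v+xy$ is a circuit. An \emph{edge cutset} is the
set of edges between the two sides of a partition of $V$, and it is
\emph{non-trivial} if each side has at least two vertices.

\begin{thm}[Nixon \cite{Nix}]\label{thm:adm}
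Every $3$-connected circuit with at least six vertices and no non-trivial
$3$-edge cutset has two admissible nodes.
\end{thm}

Circuits of lower connectivity call for three ways of combining disjoint
circuits $G_1$ and $G_2$. A \emph{pendant $K_4$} on an edge $ab$ is a copy of
$K_4$ with vertices $a,b,c,d$ such that $c$ and $d$ are nodes of the whole
graph.
\begin{itemize}
\item For a \emph{$1$-join}, take an edge $a_1b_1$ of $G_1$ and a pendant $K_4$
on $a_2b_2$ in $G_2$. Delete $a_1b_1$, $a_2b_2$ and the nodes $c_2,d_2$, and
identify $a_1$ with $a_2$ and $b_1$ with $b_2$.
\item For a \emph{$2$-join}, take a pendant $K_4$ on $a_ib_i$ in each $G_i$.
Delete $a_2b_2$ and the nodes $c_1,d_1,c_2,d_2$, and identify $a_1$ with $a_2$
and $b_1$ with $b_2$.
\item For a \emph{$3$-join}, delete a node $v_i$ from each $G_i$ and add a
perfect matching between the neighbours of $v_1$ and those of $v_2$.
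\end{itemize}

\begin{thm}[Nixon \cite{Nix}]\label{thm:main}
The circuits are precisely the connected graphs that can be built from disjoint
copies of base graphs by a sequence of steps, each of which is a Henneberg $2$
move inside one component or a $1$-, $2$- or $3$-join of two components.
\end{thm}

\subsection{Outline}

Section \ref{sec:adm} finds two admissible nodes under a hypothesis weaker than
that of Theorem \ref{thm:adm}. Section \ref{sec:join} shows that joins preserve
circuits, and that a circuit failing this hypothesis is a base graph or a join
of smaller circuits. Theorem \ref{thm:main} then follows by induction in
Section \ref{sec:rec}. No outside result is used in the proofs.

\subsection{Comparing Proofs}

The only earlier proof we know is that of \cite{Nix}, which adapts \cite{BJ}.
Ours is simpler in three places.

The first is the extremal argument. In \cite{Nix} one maximises a
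\emph{node-critical} set, that is, a tight set which blocks a reduction at some
node in a specified way. Nodes are sorted into leaf, series and branching
nodes, a case analysis enlarges the set while keeping it node-critical
\cite[Lemma 2.10]{Nix}, and the argument is run a second time for the second
node. We ask only that the tight set contain some, but not all, of the vertices
of degree at least four. This condition is much easier to preserve, and one
short argument gives both nodes.

The second is the treatment of pendant copies of $K_4$. In \cite{Nix} they are
replaced by double edges. This requires a multigraph version of Theorem
\ref{thm:adm}, for which the whole argument has to be repeated
\cite[Proposition 4.1]{Nix}, and an inspection of small multigraphs. Our count
of nodes allows pendant copies of $K_4$ from the start, so this stage
disappears.

The third is that one gluing lemma replaces the separate calculations for the
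three joins and their inverses \cite[Lemmas 3.1--3.3]{Nix}.

Several ingredients are not new. Uncrossing tight sets, and taking a leaf of
the forest of nodes outside a maximal one, are ideas of Berg and Jord\'an
\cite{BJ}. Lemmas \ref{lem:hen}--\ref{lem:block} reprove elementary facts from
\cite[Section 2]{Nix}. The degree count that ends Proposition \ref{prop:free}
comes from \cite[Proposition 2.6]{Nix}, and McCourt and Nixon \cite{MN} have a
similar statement for $3$-connected circuits of $M^*(2,1)$. The statement of
Theorem \ref{thm:insep} is due to Jackson and Nixon \cite[Section 2]{JN}, who
obtain it by the multigraph route above.

\subsection{Preliminaries}

From now on all graphs are finite and simple. Let $G=(V,E)$ and
$X,Y\subseteq V$. We write $N(v)$ for the set of neighbours of $v$, and $X+v$
and $X-v$ for adding and removing a vertex. Let $i(X)$ count the edges of
$G[X]$, let $d(X,Y)$ count the edges between $X\setminus Y$ and
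$Y\setminus X$, and put
\[
d(X)=d(X,V\setminus X),\qquad f(X)=2|X|-i(X),\qquad f(G)=f(V).
\]
A subscript on $f$ names the graph when necessary. Counting edges gives
\begin{align}
f(X)+f(Y)&=f(X\cup Y)+f(X\cap Y)+d(X,Y),\label{eq:sub}\\
\sum_{v\in X}(4-\deg v)&=2f(X)-d(X).\label{eq:deg}
\end{align}

A graph is \emph{sparse} if $f(X)\ge2$ for all non-empty $X$. Thus $G$ is a
circuit exactly when $f(G)=1$ and $f(X)\ge2$ for all non-empty $X\subsetneq V$,
and every proper subgraph of a circuit is sparse. As in \cite{BJ,Nix}, the
tight sets of a circuit, those with $f(X)=2$, are called \emph{critical}. By
simplicity, a critical set is a single vertex, induces $K_4$, or has at least
five vertices. Likewise $K_5\setminus e$ is the only circuit on at most five
vertices.

\section{Admissible Nodes}\label{sec:adm}

We begin with the forward move.

\begin{lem}\label{lem:hen}
A Henneberg $2$ move turns a circuit into a circuit.
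\end{lem}

\begin{proof}
Let $G'$ arise from the circuit $G$ by deleting $xy$ and adding the node $v$.
Then $f(G')=1$. Let $X\subsetneq V(G')$ with $|X|\ge2$. If $v\notin X$, then
$f_{G'}(X)\ge f_G(X)$, strictly so when $X=V(G)$. If $v\in X$, then
$f_{G'}(X)\ge f_G(X-v)$, because $v$ has three neighbours in $X$ only if
$x,y\in X$. In both cases $f_{G'}(X)\ge2$.
\end{proof}

To undo the move we need some connectivity. A \emph{$2$-vertex-separation} is a
pair $(A,B)$ of proper subsets of $V$ with $A\cup B=V$, $|A\cap B|=2$ and
$d(A,B)=0$. We call a circuit \emph{inseparable} if
\begin{itemize}
\item[(I1)] in every $2$-vertex-separation, one of the two sets induces $K_4$;
and
\item[(I2)] no edge cutset consists of three pairwise disjoint edges.
\end{itemize}

\subsection{Basic Properties of Circuits}

A vertex is \emph{heavy} if its degree is at least four. A node is \emph{free}
if it lies in no copy of $K_4$.

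\begin{lem}\label{lem:basic}
Let $G=(V,E)$ be a circuit.
\begin{itemize}
\item[(a)] If $\emptyset\ne X\subsetneq V$, then $d(X)\ge3$, with equality
exactly when $X$ and $V\setminus X$ are both critical. In particular $G$ is
connected, and every vertex is a node or is heavy.
\item[(b)] If $X,Y$ are critical, $X\cap Y\ne\emptyset$ and $X\cup Y\ne V$,
then $X\cup Y$ is critical and $d(X,Y)=0$.
\item[(c)] If $X$ is critical, $v\notin X$ has at least two neighbours in $X$
and $X+v\ne V$, then $v$ has exactly two neighbours in $X$ and $X+v$ is
critical.
\item[(d)] At least two vertices are heavy, and the nodes induce a forest.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a), (b) and (c) follow from \eqref{eq:sub} applied to the pairs
$(X,V\setminus X)$, $(X,Y)$ and $(X,\{v\})$. For (d), the degree sum is
$4|V|-2$, whereas with at most one heavy vertex it would be at most
$3(|V|-1)+(|V|-1)$. If $C$ were the vertex set of a cycle of nodes, then
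$C\ne V$ and at most $2|C|$ edges would meet $C$, giving
$f(V\setminus C)\le1$.
\end{proof}

\begin{lem}\label{lem:block}
Let $v$ be a non-admissible free node of an inseparable circuit $G=(V,E)$, with
$N(v)=\{x,y,z\}$. Then there are critical sets $S_x,S_y$ with
\[
S_x\cap N(v)=\{y,z\},\qquad S_y\cap N(v)=\{x,z\},\qquad S_x\cup S_y=V-v.
\]
\end{lem}

\begin{proof}
If $yz\notin E$, then $G'=G-v+yz$ has $f(G')=1$ but is not a circuit, so some
non-empty $S_x\subsetneq V-v$ has $f_{G'}(S_x)\le1$. This set contains $y,z$
and is critical in $G$, and $x\notin S_x$ by Lemma \ref{lem:basic}(c).
Similarly, $xz\notin E$ gives a set $S_y$. When both pairs are non-adjacent,
Lemma \ref{lem:basic}(b) shows that $S_x\cup S_y$ is critical and that
$xy\notin E$, and Lemma \ref{lem:basic}(c) gives $S_x\cup S_y=V-v$. So if any
two pairs in $N(v)$ are non-adjacent, then all three are, and we are done.

As $v$ is free, the only other possibility is that exactly one pair, say $y,z$,
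is non-adjacent. By Lemma \ref{lem:basic}(c), the only neighbours of $x$ in
$S_x$ are $y,z$, and $S_x+x$ is critical. This set contains $N(v)$, so it
equals $V-v$. Then $(\{v,x,y,z\},S_x)$ is a $2$-vertex-separation, and it
violates (I1) because $yz\notin E$.
\end{proof}

\subsection{Preserving Simplicity}

A node in a copy of $K_4$ is never admissible, so we need a supply of free
nodes. In this subsection $G=(V,E)$ is an inseparable circuit that is not a
base graph. In particular $|V|\ge6$.

\begin{lem}\label{lem:cover}
If $S,T$ are critical, $|S|,|T|\ge2$ and $|S\cap T|\le1$, then
$|S\cup T|\le|V|-2$.
\end{lem}

\begin{proof}
Suppose not. We first enlarge the sets using Lemma \ref{lem:basic}(c). If
$S\cup T=V-u$, then $u$ has two neighbours in one of the sets, and we add $u$
to that set. So we may assume $S\cup T=V$. If now $S\cap T=\emptyset$, then
$d(S)=3$. By (I2), some vertex of one set has two neighbours in the other, and
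we add it to the other. So we may also assume $|S\cap T|=1$.

By \eqref{eq:sub} there is exactly one edge $st$ with $s\in S\setminus T$ and
$t\in T\setminus S$. If $|S|=|T|=4$, then $G=K_4\veebar K_4$. Otherwise, say,
$|T|\ge5$. Then $(S+t,T)$ is a $2$-vertex-separation in which both sets have at
least five vertices, contrary to (I1).
\end{proof}

\begin{prop}\label{prop:free}
If a critical set $X$ contains some but not all of the heavy vertices, then at
least two free nodes lie outside $X$.
\end{prop}

\begin{proof}
Call a family of critical sets a \emph{packing} if each member $S$ has
$2\le|S|\le|V|-2$ and no edge is induced by two members. Let $\mathcal S$
consist of the vertex sets of the copies of $K_4$ not contained in $X$,
together with $X$ itself if $|X|\ge2$. When $|X|=1$ its vertex is heavy, so in
either case it suffices to find two nodes outside $\bigcup\mathcal S$.

We claim that $\mathcal S$ is a packing. The size condition holds because
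$|V|\ge6$, and because $X=V-u$ would force $u$ to be a node by Lemma
\ref{lem:basic}(a). Suppose that distinct members $S$ and $Q$, where $Q\ne X$,
induce a common edge. Then $S\cap Q$ induces $K_2$ or $K_3$, so $f(S\cap Q)=3$,
and \eqref{eq:sub} gives $S\cup Q=V$ and $d(S,Q)=0$. Thus every vertex outside
$S$ is a node, so $S\ne X$. But then $G$ is the union of two copies of $K_4$
with two or three common vertices, which is a base graph. This proves the
claim.

If two members $S,T$ of a packing meet, then $2|S\cap T|=f(S\cap T)\le3$ by
\eqref{eq:sub}, so $|S\cap T|=1$. By Lemmas \ref{lem:cover} and
\ref{lem:basic}(b), replacing them by $S\cup T$ gives another packing. We may
therefore assume that the members of $\mathcal S$ are pairwise disjoint.

For $S\in\mathcal S$, Lemma \ref{lem:cover} shows that $V\setminus S$ is not
critical, so $d(S)\ge4$. By \eqref{eq:deg}, the sum of $4-\deg v$ is at most
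$0$ over each member and equals $2$ over $V$. Only nodes contribute positively,
and each contributes $1$. Hence at least two nodes lie outside
$\bigcup\mathcal S$.
\end{proof}

\subsection{Guaranteeing Two Admissible Nodes}

\begin{thm}\label{thm:insep}
An inseparable circuit that is not a base graph has two admissible nodes.
\end{thm}

\begin{proof}
Let $G=(V,E)$ be such a circuit. Among the critical sets containing some but
not all of the heavy vertices, choose a maximal one $X$. This is possible
because, by Lemma \ref{lem:basic}(d), a single heavy vertex is such a set. Let
$F$ be the set of free nodes outside $X$. By Proposition \ref{prop:free} and
Lemma \ref{lem:basic}(d), $G[F]$ is a forest on at least two vertices, so two
of its vertices have at most one neighbour in $F$. We show that any such vertex
$v$ is admissible.

Let $x,y$ be two neighbours of $v$ outside $F$. A node in a copy of $K_4$ has
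all its neighbours in that copy, so it cannot be adjacent to $v$. Hence each of
$x,y$ is heavy or lies in $X$. Suppose that $v$ is not admissible, and take
$S_x,S_y$ from Lemma \ref{lem:block}.

If $X$ meets $S_x$, then $x\in X$. Indeed, otherwise $x$ is heavy, and by Lemma
\ref{lem:basic}(b) and (c) the set $(X\cup S_x)+v$, which misses $x$, is
critical, contrary to the maximality of $X$. In the same way, if $X$ meets
$S_y$, then $y\in X$.

Now $X\subseteq V-v=S_x\cup S_y$, so $X$ meets at least one of the two sets.
Since $x\in S_y$ and $y\in S_x$, it follows that $X$ contains both $x$ and $y$.
The set $X+v$ still misses a heavy vertex, and it is critical by Lemma
\ref{lem:basic}(c). This again contradicts maximality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adm}}

\begin{proof}
A $3$-connected circuit with no non-trivial $3$-edge cutset is inseparable. The
only $3$-connected base graph has five vertices, so Theorem \ref{thm:insep}
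applies.
\end{proof}

\section{Joining Circuits}\label{sec:join}

Whether a graph with a small cut is a circuit can be tested on each side of the
cut separately. This one observation accounts for all three joins.

\subsection{Gluing Two Pieces}

A \emph{piece} is a graph with some vertices marked as \emph{terminals}. We
glue disjoint pieces $P,Q$ into a graph $P*Q$ in one of two ways.
\begin{itemize}
\item \emph{Vertex gluing.} Each piece has two terminals and at least one edge,
and the terminals are adjacent in at most one piece. We identify the terminals
of $P$ with those of $Q$. Put $c=4$.
\item \emph{Edge gluing.} We add three edges between $P$ and $Q$, whose ends
are exactly the terminals. Put $c=3$.
\end{itemize}
In both cases $f(P*Q)=f(P)+f(Q)-c$. Call a piece $P$ \emph{firm} if it is
sparse and $f_P(U)>f(P)$ for every $U\subsetneq V(P)$ that contains all its
terminals.

\begin{lem}\label{lem:glue}
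Let $G=P*Q$ with $f(G)=1$. Then $G$ is a circuit if and only if $P$ and $Q$ are
firm.
\end{lem}

\begin{proof}
For $U\subseteq V(G)$ put $U_P=U\cap V(P)$ and $U_Q=U\cap V(Q)$. If $U$
contains all the terminals, then $f_G(U)=f_P(U_P)+f_Q(U_Q)-c$, that is,
\begin{equation}\label{eq:glue}
f_G(U)=1+\bigl(f_P(U_P)-f(P)\bigr)+\bigl(f_Q(U_Q)-f(Q)\bigr).
\end{equation}
If $G$ is a circuit, then its proper subgraph $P$ is sparse, and
\eqref{eq:glue} with $U_Q=V(Q)$ shows that $P$ is firm. The same holds for $Q$.

Conversely, let both pieces be firm and let $\emptyset\ne U\subsetneq V(G)$. If
$U$ contains all the terminals, then $f_G(U)\ge2$ by \eqref{eq:glue}. If $U_P$
or $U_Q$ is empty, then $f_G(U)\ge2$ by sparsity. In the remaining case $U_P$
and $U_Q$ share at most one vertex (vertex gluing) or are joined by at most two
edges (edge gluing), so $f_G(U)\ge f_P(U_P)+f_Q(U_Q)-2\ge2$.
\end{proof}

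We use four small pieces: $K_1$ and $K_2$ with every vertex a terminal,
$K_4\setminus e$ with its non-adjacent pair as terminals, and $K_4$ with two
terminals. Their values of $f$ are $2,3,3,2$. All four are firm, since a proper
subset containing both terminals has $f=4$ in $K_4\setminus e$ and $f=3$ in
$K_4$.

In this language a join takes $G_1=P*P'$ and $G_2=Q*Q'$ to $G=P*Q$, as follows.
\begin{center}
\begin{tabular}{lllll}
 & gluing & $P'$ & $Q'$ & terminals of $P$ and $Q$\\ \hline
$1$-join & vertex & $K_2$ & $K_4$ & non-adjacent in both\\
$2$-join & vertex & $K_4\setminus e$ & $K_4$ & adjacent in $P$ only\\
$3$-join & edge & $K_1$ & $K_1$ & three in each
\end{tabular}
\end{center}

\begin{lem}\label{lem:join}
Let $G_1,G_2,G$ be as in a row of the table, with $f(G_1)=1$. Then $G$ is a
circuit if and only if $G_1$ and $G_2$ are circuits.
\end{lem}

\begin{proof}
In each row $f(P')+f(Q')=c+1$. Hence $f(G_1)+f(G_2)=f(G)+1$, and so
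$f(G_2)=f(G)$. Either statement forces this common value to be $1$. By Lemma
\ref{lem:glue}, each is then equivalent to $P$ and $Q$ both being firm.
\end{proof}

\subsection{Circuits with Cut-pairs or 3-edge Cutsets}

\begin{lem}\label{lem:split}
A circuit $G=(V,E)$ that is not inseparable is a $1$-, $2$- or $3$-join of two
circuits, each with fewer vertices than $G$.
\end{lem}

\begin{proof}
Suppose that $(A,B)$ violates (I1), with $A\cap B=\{a,b\}$. By \eqref{eq:sub},
$f(A)+f(B)$ is $5$ if $ab\notin E$ and $4$ if $ab\in E$. So we may assume that
$A$ is critical, and $B$ is critical too if $ab\in E$. Neither set induces
$K_4$, so $|A|\ge5$, and $|B|\ge5$ if $ab\in E$. Let $P=G[A]$, and let $Q$ be
$G[B]$ without the edge $ab$, both with terminals $a,b$. Put
\[
G_1=\begin{cases}P*K_2&\text{if }ab\notin E,\\
P*(K_4\setminus e)&\text{if }ab\in E,\end{cases}
\qquad G_2=Q*K_4.
\]
Both graphs have fewer than $|A|+|B|-2=|V|$ vertices, and $f(G_1)=1$. By Lemma
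\ref{lem:join} they are circuits, and $G$ is their $1$-join or $2$-join.

Suppose instead that a cutset violates (I2). Its sides are critical by Lemma
\ref{lem:basic}(a), and they induce pieces $P,Q$ with three terminals each. The
graphs $G_1=P*K_1$ and $G_2=Q*K_1$ have fewer vertices than $G$, and
$f(G_1)=1$. By Lemma \ref{lem:join} they are circuits, and $G$ is their
$3$-join.
\end{proof}

\section{A Recursive Construction of Circuits}\label{sec:rec}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each base graph has $f=1$. In any graph, a minimal non-empty set $X$ with
$f(X)\le1$ has at least five vertices and induces a subgraph of minimum degree
at least three. No proper vertex subset of a base graph has these two
properties, so the base graphs are circuits. By Lemmas \ref{lem:hen} and
\ref{lem:join}, every component at every stage of the construction is a
circuit.

Conversely, let $G$ be a circuit. It is connected by Lemma \ref{lem:basic}(a),
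and we construct it by induction on the number of vertices. We may assume that
$G$ is not a base graph. If $G$ is inseparable, then by Theorem \ref{thm:insep}
it arises from a smaller circuit by a Henneberg $2$ move. Otherwise, by Lemma
\ref{lem:split}, it is a join of two smaller circuits. We build these from
disjoint copies of base graphs and then join them.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{thm:insep} also locates the admissible nodes. Let
$X_0$ be any critical set containing some but not all of the heavy vertices. We
may choose $X\supseteq X_0$, and so two admissible nodes lie outside $X_0$.

The number two cannot be increased. The octahedron with one edge deleted
satisfies the hypotheses of Theorem \ref{thm:adm} and has only two nodes.

\begin{thebibliography}{9}

\bibitem{BJ} A. R. Berg and T. Jord\'an, A proof of Connelly's conjecture on
$3$-connected circuits of the rigidity matroid, \emph{J. Combin. Theory Ser. B}
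88 (2003), 77--97.

\bibitem{FS} A. Frank and L. Szeg\H{o}, Constructive characterizations for
packing and covering with trees, \emph{Discrete Appl. Math.} 131 (2003),
347--371.

\bibitem{JN} B. Jackson and A. Nixon, Global rigidity of generic frameworks on
the cylinder, \emph{J. Combin. Theory Ser. B} 139 (2019), 193--229;
arXiv:1610.07755.

\bibitem{LS} A. Lee and I. Streinu, Pebble game algorithms and sparse graphs,
\emph{Discrete Math.} 308 (2008), 1425--1437.

\bibitem{MN} T. A. McCourt and A. Nixon, A constructive characterisation of
circuits in the simple $(2,1)$-sparse matroid, arXiv:1604.05226.

\bibitem{Nix} A. Nixon, A constructive characterisation of circuits in the
simple $(2,2)$-sparsity matroid, \emph{European J. Combin.} 42 (2014), 92--106;
arXiv:1202.3294.

\end{thebibliography}
\end{document}
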